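\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LL}{\mathcal{L}}

\title{Cubic graphs with least eigenvalue just below $-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first limit point below $-2$ of the least eigenvalues of cubic graphs, and all the graphs that come before it. The limit point is $-\beta$, where $\beta=2.0436\ldots$ is the largest root of $x^5+2x^4-9x^3-9x^2+20x+3$. The connected cubic graphs with least eigenvalue in $[-\beta,-2)$ form a single infinite family. Immediately below $-\beta$, the set of limit points has infinitely many gaps and contains infinitely many intervals. Hence, unlike the corresponding set for the second largest eigenvalue, it is not a finite union of points and intervals. We also show that it contains $[-3,-2.6]$.

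\vspace{5pt}
\noindent\emph{MSC2020:} Primary 05C50; Secondary 05C75.

\noindent\emph{Keywords: least eigenvalue, cubic graph, limit point, graph classification}
\end{abstract}

\section{Introduction}

We show that the least eigenvalues of cubic graphs, after passing $-2$, first accumulate at $-2.0436\ldots$, and that the graphs met on the way form one explicit infinite family.

Write $\mu(G)$ for the absolute value of the least adjacency eigenvalue of a graph $G$. Our question belongs both to the study of \emph{limit points} of eigenvalues and to the study of the \emph{spectral edges} of large regular graphs.

The graphs with $\mu(G)\le2$ were described by Cameron, Goethals, Seidel and Shult \cite{CGSS}. Hoffman \cite{Hof} raised the problem of finding the limit points of $\mu$. For unrestricted graphs, Jiang and Polyanskii \cite{JP} proved that the limit points greater than $2$ fill the half-line starting at $2.0198\ldots$. Acharya and Jiang \cite{AJ} then classified the connected graphs lying between $2$ and this first limit point.

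Less is known for regular graphs of a fixed degree $d\ge3$. Alon and Wei \cite{AW} proved that the limit points of the second largest eigenvalue form the interval $[2\sqrt{d-1},d]$. They obtained the same interval for $\mu$ along sequences of growing odd girth, which leaves open what happens in the presence of short odd cycles. Let $\LL$ be the set of limits of sequences $\mu(G_n)$, where the $G_n$ are connected cubic graphs whose orders tend to infinity. Their theorem gives $[2\sqrt2,3]\subseteq\LL$. At the other end we have $2\in\LL$, which corresponds to the gap $[-3,-2)$ in the work of Koll\'ar and Sarnak \cite{KS}. The closest earlier result to ours is due to Yu \cite{Yu}, who showed that the smallest value of $\mu$ above $2$ on connected cubic graphs is $2.0391\ldots$, and that just one graph attains it.

We show that Yu's graph is the first of a sequence $Y_0,Y_1,\ldots$ whose values increase to an algebraic number $\beta=2.0436\ldots$, and that no other connected cubic graph has $2<\mu(G)\le\beta$. This is the cubic counterpart of the two results on the first limit point in \cite{JP,AJ}. Beyond $\beta$ the analogy fails. No interval of limit points starts there; instead, gaps of $\LL$ and intervals of $\LL$ both accumulate at $\beta$. We also extend the interval of Alon and Wei to $[2.6,3]$. We do not determine the whole of $\LL$ between $\beta$ and $2.6$.

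Section~\ref{graphs} describes the graphs. In Sections~\ref{claws} and~\ref{diamonds} we exclude local configurations by means of a positive semidefinite matrix, as Guo and Royle \cite{GR} did for cubic graphs without eigenvalues in $(-1,1)$. What survives is built from triangles and diamonds, a decomposition also used by Cioab\u{a}, Elzinga and Gregory \cite{CEG} to bound least eigenvalues. Section~\ref{networks} turns the eigenvalue condition into a condition on an electrical network. The classification follows in Section~\ref{classification}, and the last two subsections treat the gaps and the intervals. No computer search is used.

\section{The graphs}\label{graphs}

All of our graphs with $\mu(G)$ close to $2$ are obtained from a multigraph by one substitution.

\subsection{Frames and branches}

A \emph{diamond} is $K_4$ with an edge removed, and its two non-adjacent vertices are its \emph{tips}. A \emph{head} is formed from a diamond and a disjoint triangle by joining the tips to two different vertices of the triangle. It has one vertex of degree $2$ and six of degree $3$.

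A \emph{frame} is a finite connected loopless multigraph whose nodes have degree $1$ or $3$. Nodes of degree $1$ are \emph{leaves}, and all other nodes are \emph{inner}. From a frame $X$ we obtain a simple cubic graph $G(X)$ by replacing each inner node with a triangle and each leaf with a head.

A \emph{branch} is defined like a frame, except that one inner node, the \emph{root}, has degree $2$. It is \emph{reduced} if the two edges at the root are not parallel. Attaching a new leaf to the root of a branch $B$ gives a frame $B^+$. We use three constructions of branches.
\begin{itemize}
\item $F(B)$ has two new nodes joined by a double edge. One is the new root, and the other is joined to the root of $B$.
\item $K(B)$ has four new nodes forming a diamond. One tip is the new root, and the other is joined to the root of $B$.
\item $B*B'$ has a new root, joined to the roots of disjoint copies of $B$ and $B'$.
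\end{itemize}
If $\ell$ is a leaf of a frame $X$, then removing double edges at the root for as long as possible gives
\begin{equation}\label{strip}
X-\ell=F^j(B),
\end{equation}
where $B$ is either a reduced branch or a single leaf. We call $j$ the \emph{depth} of $\ell$.

\subsection{An infinite family}

Let $T$ be the branch on three nodes whose root is joined to both ends of a double edge. For $r\ge0$ put
\[
Y_r=G\bigl(F^r(T)^+\bigr).
\]
This is a cubic graph on $16+6r$ vertices; see Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3,
 v/.style={circle,draw,fill=gray!30,inner sep=0.7mm}]
\foreach \n/\x/\y in {m/0/0,n/0.7/0,a/0.35/0.7,b/0.35/-0.7,
 c/1.3/0.7,d/1.3/-0.7,e/2/0,f/2.7/0,g/3.4/0.7,h/3.4/-0.7,
 i/4.2/0.7,j/4.2/-0.7,k/4.9/0,l/5.6/0,o/6.3/0.7,p/6.3/-0.7,
 q/7.4/0.9,r/7.4/-0.9,s/7/0.3,t/7.8/0.3,u/7/-0.3,w/7.8/-0.3}
 \node[v] (\n) at (\x,\y) {};
\draw (m)--(a)--(n)--(b)--(m)--(n) (a)--(c)--(d)--(b)
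 (c)--(e)--(d) (e)--(f)--(g)--(h)--(f) (g)--(i)--(j)--(h)
 (i)--(k)--(j) (k)--(l)--(o)--(p)--(l) (o)--(q)--(s)--(t)--(q)
 (p)--(r)--(u)--(w)--(r) (s)--(u) (t)--(w);
\end{tikzpicture}
\caption{The graph $Y_1$, with its head on the left.}\label{fig}
\end{figure}

The polynomial
\[
p(x)=x^5+2x^4-9x^3-9x^2+20x+3
\]
is increasing on $[2,\infty)$, and $p(2)=-1$. Let $\beta$ be its root in this interval. Then $2.04361<\beta<2.04363$.

\section{Proofs}

Throughout we use the fact that $\mu(G)\le\mu$ if and only if $A+\mu I$ is positive semidefinite, where $A$ is the adjacency matrix of $G$. Our main results are the following.

\begin{theorem}\label{main}
A connected cubic graph $G$ satisfies $2<\mu(G)\le\beta$ if and only if it is isomorphic to some $Y_r$. The sequence $\mu(Y_r)$ is strictly increasing and converges to $\beta$.
\end{theorem}

\begin{theorem}\label{limits}
Let $\varepsilon>0$.
\begin{enumerate}
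\item[(a)] $\LL\cap[0,\beta]=\{2,\beta\}$.
\item[(b)] Some open subinterval of $(\beta,\beta+\varepsilon)$ is disjoint from $\LL$.
\item[(c)] Some open subinterval of $(\beta,\beta+\varepsilon)$ is contained in $\LL$.
\item[(d)] $[2.6,3]\subseteq\LL$.
\end{enumerate}
\end{theorem}

The first step is to show that a connected cubic graph with $2<\mu(G)\le2.045$ comes from a frame. This takes the next two subsections. In both, $G$ is such a graph, $\mu=2.045$, and
\[
R(x)=x^{\mathsf T}(A+\mu I)x\ge0 .
\]

\subsection{Vertices in no triangle}\label{claws}

The following lemma improves a test vector without requiring us to know the rest of the graph.

\begin{lemma}\label{extend}
Let $x$ be supported on a vertex set $S$. Suppose that exactly $t$ edges leave $S$, and that $x$ takes the same value $z$ at all their ends in $S$. Let $W$ be the set of their other ends. Then $x$ can be changed outside $S$ so that $R(x)$ falls by at least $ctz^2$, where
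\begin{enumerate}
\item[(i)] $c=0.247$ in all cases;
\item[(ii)] $c=0.328$ if $t=2$;
\item[(iii)] $c=0.48$ if $t=2$, unless $W$ consists of two adjacent vertices with no common neighbour outside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta\le2$ be the maximum degree of the subgraph induced on $W$. Since $|W|\le t$, putting $-z/(\mu+\Delta)$ on $W$ lowers $R(x)$ by at least $tz^2/(\mu+\Delta)$. This proves (i) and (ii), and also (iii) when $\Delta=0$.

If the two vertices of $W$ are adjacent and have a common neighbour outside $S$, let $\theta=1/(\mu+1-2/\mu)>0.48$. Put $-\theta z$ on $W$ and $2\theta z/\mu$ on that neighbour. Then $R(x)$ falls by $2\theta z^2$.
\end{proof}

For a vertex set $Z$, the \emph{gain} of a vector $x$ on $Z$ is $2\sum_{v\in Z}x_v-R(x)$.

\begin{lemma}\label{triangle}
Every vertex of $G$ lies in a triangle.
\end{lemma}

\begin{proof}
First we note that
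\begin{equation}\label{four}
\text{a vertex in no triangle lies on no $4$-cycle.}
\end{equation}
Otherwise the $4$-cycle and the third neighbour of the vertex induce a bipartite graph containing a $4$-cycle with a pendant edge. Its least eigenvalue is at most $-\sqrt{(5+\sqrt{17})/2}<-2.13$.

Suppose that $v$ is in no triangle. By \eqref{four}, the set $Z$ of vertices at distance $2$ from $v$ has six elements. Given a vector that vanishes on $v$ and its neighbours, put $3/\mu$ on $v$ and $-1$ on the neighbours. As $R\ge0$, the gain of the original vector on $Z$ is at most
\begin{equation}\label{gain}
3\mu-9/\mu<1.735 .
\end{equation}
Let $e\le6$ be the number of edges inside $Z$. If $e\le4$, then the best constant vector on $Z$ has gain $36/(6\mu+2e)>1.77$, a contradiction.

Suppose $e=5$. Then $Z$ induces a path on $j\in\{1,2,3,6\}$ vertices and, if $j<6$, a cycle on the remaining vertices. Exactly two edges leave the ball of radius $2$ about $v$, and they start at the ends of the path. Put $1/4$ on the cycle and the values below on the path, and apply Lemma~\ref{extend} to the ball.
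\begin{center}
\begin{tabular}{cccc}
\toprule
$j$ & values on the path & $c$ & gain exceeds\\
\midrule
$1$ & $1/2$ & $0.328$ & $1.88$\\
$2$ & $2/5,\ 2/5$ & $0.48$ & $1.76$\\
$3$ & $1/2,\ 0,\ 1/2$ & $0.328$ & $1.88$\\
$6$ & $1/2,\ 0,\ 1/3,\ 1/3,\ 0,\ 1/2$ & $0.328$ & $1.79$\\
\bottomrule
\end{tabular}
\end{center}
For $j=2$ the exception in (iii) cannot occur, since the vertices of $W$ would violate \eqref{four}. Every row contradicts \eqref{gain}.

So $e=6$, and $G$ has ten vertices. We show that $A+2I$ is positive semidefinite, contrary to $\mu(G)>2$. The distance partition from $v$ is equitable, with quotient eigenvalues $3,1,-2$. It therefore suffices to consider vectors $x$ with $x_v=0$. Let $z$ be the restriction of $x$ to $Z$, let $A_Z$ be the adjacency matrix on $Z$, and let $\Pi$ interchange the two vertices of $Z$ attached to each neighbour of $v$. Minimising over the values at those neighbours gives
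\[
x^{\mathsf T}(A+2I)x\ge z^{\mathsf T}\bigl((A_Z+I)+\tfrac12(I-\Pi)\bigr)z .
\]
If $Z$ induces two triangles, both summands are positive semidefinite. Otherwise $Z$ induces a hexagon, and by \eqref{four} the vertices paired by $\Pi$ are at odd distance on it. The alternating vector is then in the kernel of the displayed matrix, and both summands are non-negative on its orthogonal complement.
\end{proof}

\subsection{Diamonds}\label{diamonds}

We use the abbreviation $\gamma=(\mu+1)/(\mu^2+\mu-4)$.

\begin{lemma}\label{frame}
There is a frame $X$ with $G=G(X)$.
\end{lemma}

\begin{proof}
Two triangles of a cubic graph that share a vertex also share an edge. Since $G\ne K_4$, Lemma~\ref{triangle} partitions the vertices into triangles and induced diamonds. We must show that each diamond belongs to a head.

Let $u,u'$ be the outside neighbours of the tips of a diamond. The edges joining them to the tips are in no triangle. Hence $u\ne u'$, and each of $u,u'$ forms a triangle with its other two neighbours. If $u\sim u'$, we have a head.

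Otherwise the two pairs of further neighbours are equal or disjoint. If they are equal, then $G$ consists of two diamonds and has eigenvalue $-\sqrt5$, which is impossible. So their union $Z$ has four vertices. Put $-1$ on $u$ and $u'$, put $\gamma$ on the tips, and put $-2\gamma/(\mu+1)$ on the rest of the diamond. This shows that a vector vanishing on these six vertices has gain on $Z$ at most
\[
2(\mu-\gamma)<1.356 .
\]

If no edge joins the two pairs, put $1/3$ on $Z$ and use Lemma~\ref{extend}(i), with $S$ the ten vertices considered so far. The gain exceeds $1.42$. If one edge joins them, then $Z$ induces a path, on which we put $1/2,1/6,1/6,1/2$. Part (iii) applies, because in the exceptional case the vertices of $W$ lie in no triangle. The gain exceeds $1.38$. If two edges join the pairs, then $G$ is determined. It has ten vertices and eigenvalues
\[
3,\quad 1\pm\sqrt2,\quad \pm\sqrt3,\quad 0,\quad 0,\quad -1,\quad -2,\quad -2 .
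\]
Each case gives a contradiction.
\end{proof}

\subsection{Frames as electrical networks}\label{networks}

Now let $\mu$ vary in $(2,2.045]$, and put
\[
\kappa=(\mu-2)(\mu+3),\qquad U=\mu^3-4\mu+1,\qquad V=6\mu-3-\mu^3,
\]
\[
h=\frac{\kappa U}{V},\qquad H=\frac{h}{1-h}.
\]
On this range $U$ is positive and increasing, $V$ is positive and decreasing, and $h<0.44$. Thus $H/\kappa$ is strictly increasing, and it tends to $1$ as $\mu\to2$. The \emph{energy} of a real function $s$ on the nodes of a frame or branch is
\[
E(s)=\sum_{\text{edges }uv}(s_u-s_v)^2+\kappa\sum_{u\text{ inner}}s_u^2 .
\]

\begin{lemma}\label{criterion}
For a frame $X$, we have $\mu(G(X))\le\mu$ if and only if every function $b$ on the leaves has an extension $s$ to $X$ with $E(s)\le h\|b\|^2$.
\end{lemma}

\begin{proof}
Let $X$ have $n$ nodes, of which $m$ are leaves. The block of $A+\mu I$ on the diamonds of the heads is positive definite. Its Schur complement is $C+NN^{\mathsf T}$, where $N$ is the incidence matrix between the remaining vertices and the $n$ triangles, and $C$ is block diagonal. Each edge of $X$ gives a positive definite block
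$\left(\begin{smallmatrix}\mu-1&1\\1&\mu-1\end{smallmatrix}\right)$.
Each leaf gives a block on the two vertices adjacent to the tips. This block has eigenvalue $\mu-1-1/\mu>0$ on $(1,-1)$, and eigenvalue
\[
\mu-1-\gamma=-V/(\mu^2+\mu-4)<0
\]
on $(1,1)$. So $C$ is invertible and has exactly $m$ negative eigenvalues.

Put $Q=I+N^{\mathsf T}C^{-1}N$, and let $n_+$ and $n_-$ count positive and negative eigenvalues. The two Schur complements of
$\left(\begin{smallmatrix}C&N\\N^{\mathsf T}&-I\end{smallmatrix}\right)$
give
\[
n+n_-(C+NN^{\mathsf T})=m+n_+(Q).
\]
Hence $\mu(G(X))\le\mu$ if and only if $n_+(Q)=n-m$.

Each edge of $X$ contributes $-1$ to the corresponding off-diagonal entries of $\mu(\mu-2)Q$. The diagonal entry at an inner node is $\mu(\mu-2)+3(\mu-1)=\kappa+3$, and at a leaf it is
\[
\mu(\mu-2)+(\mu-1)+\frac{2\mu(\mu-2)}{\mu-1-\gamma}=1-h .
\]
The quadratic form of this matrix is therefore $E(s)-h\sum_{\ell\text{ leaf}}s_\ell^2$. It is positive definite on the $(n-m)$-dimensional space of functions vanishing at the leaves. So $n_+(Q)=n-m$ exactly when its Schur complement on the leaves is negative semidefinite, and this is the stated condition.
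\end{proof}

In particular, $\mu(G(X))\le2$ if $X$ has no leaves.

The \emph{conductance} $a(B)$ of a branch is the least energy of a function that is $1$ at the root and $0$ at the leaves. A single leaf is given conductance $\infty$. The rules for adding a single or a double edge in series are
\[
\varphi(a)=\frac{a}{1+a},\qquad \psi(a)=\frac{2a}{2+a}.
\]
Define
\[
f(a)=\kappa+\psi(\kappa+\varphi(a)),\qquad k(a)=\kappa+\psi(\kappa+f(a)).
\]
Using symmetry for $K(B)$ and $T$, we obtain
\begin{align*}
a(F(B))&=f(a(B)), & a(B*B')&=\kappa+\varphi(a(B))+\varphi(a(B')),\\
a(K(B))&=k(a(B)), & a(T)&=\kappa+2\varphi(\kappa).
\end{align*}
If $b$ is the indicator of a leaf $\ell$, then the least energy of an extension is $\varphi(a(X-\ell))$. As $\varphi(H)=h$, Lemma~\ref{criterion} gives, for a leafless branch $B$,
\begin{equation}\label{one}
\mu(G(B^+))\le\mu\quad\Longleftrightarrow\quad a(B)\le H .
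\end{equation}

The function $f$ is increasing and concave, with $\kappa<f<\kappa+2$. It therefore has a unique positive fixed point $\alpha$, to which all its orbits in $[0,\infty]$ converge monotonically. The equation $f(\alpha)=\alpha$ rearranges to
\begin{equation}\label{alpha}
\frac{\alpha^2}{1+\alpha}=\frac{\kappa(\kappa+4)}{\kappa+3}.
\end{equation}

\begin{lemma}\label{sign}
The numbers $H-\alpha$ and $\mu-\beta$ have the same sign.
\end{lemma}

\begin{proof}
The function $a^2/(1+a)$ is increasing for $a>0$, and its value at $H$ is $\kappa^2U^2/(V(V-\kappa U))$. By \eqref{alpha}, the sign of $H-\alpha$ is that of
\[
\kappa(\kappa+3)U^2-(\kappa+4)V(V-\kappa U)=2\mu\,p(\mu).\qedhere
\]
\end{proof}

The next lemma shows that conductance is smallest on a path-like network. Guiduli \cite{Gui} proved a result of this kind for the spectral gap of cubic graphs.

\begin{lemma}\label{thin}
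Let $i\ge0$, and let $B$ be a reduced branch that has a leaf or has at least $2i+5$ nodes. Then $a(B)\ge k(f^i(\kappa))$.
\end{lemma}

\begin{proof}
Replacing each leaf by a large leafless branch cannot increase the conductance, since we may extend a function by zero. So assume that $B$ is leafless and has $n\ge2i+5$ nodes. The minimising function takes values in $[0,1]$. Number the nodes, with the root first, so that $1=s_1\ge\dots\ge s_n$, and put $d_j=s_j-s_{j+1}\ge0$. The $j$th \emph{cut} consists of the edges leaving the first $j$ nodes. If $c_{jl}$ edges lie in both the $j$th and the $l$th cut, then
\[
\sum_{\text{edges }uv}(s_u-s_v)^2=\sum_{j,l<n}c_{jl}d_jd_l .
\]

The first $j$ nodes have degree sum $3j-1$, and $B$ is connected. Hence $c_{jj}\ge2$ for odd $j$ and $c_{jj}\ge1$ for even $j$. At most one edge joins nodes $1$ and $2$, so $c_{12}\ge1$ and $c_{22}\ge3$. Also $c_{23}\ge1$, as otherwise the first three nodes would form a component. The sum is therefore at least
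\[
d_1^2+(d_1+d_2)^2+d_2^2+(d_2+d_3)^2+d_3^2
+d_4^2+\sum_{j=1}^{i}\bigl(2d_{2j+3}^2+d_{2j+4}^2\bigr).
\]
Adding $\kappa(s_1^2+\dots+s_{2i+5}^2)$ gives the energy on a diamond followed by $2i+1$ alternately single and double edges. That network has conductance $k(f^i(\kappa))$.
\end{proof}

\subsection{The classification}\label{classification}

\begin{proof}[Proof of Theorem~\ref{main}]
At $\mu=\beta$ we have, to three decimal places,
\[
\kappa=0.220,\qquad a(T)=0.581,\qquad H=\alpha=0.700,\qquad k(\kappa)=0.778 .
\]
Suppose that $2<\mu(G)\le\beta$. By Lemmas~\ref{frame} and~\ref{criterion}, $G=G(X)$ for a frame with a leaf $\ell$. Write $X-\ell=F^j(B)$ as in \eqref{strip}. Lemma~\ref{criterion} gives $f^j(a(B))\le\alpha$, and so $a(B)\le\alpha<k(\kappa)$. By Lemma~\ref{thin}, $B$ is a leafless reduced branch with fewer than five nodes. A leafless branch has an odd number of nodes, so $B=T$ and $G=Y_j$.

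Conversely, $f^r(a(T))<\alpha=H$ at $\mu=\beta$. By \eqref{one} and continuity, $\mu(Y_r)<\beta$. As $\mu\to2$ we have $a(T)/\kappa\to3$ and $H/\kappa\to1$, so $\mu(Y_0)>2$. If $\mu(Y_r)>2$, then at $\mu=\mu(Y_r)$ we have $f^r(a(T))=H<\alpha$. Thus $f^{r+1}(a(T))>H$, which gives $\mu(Y_{r+1})>\mu(Y_r)$. Finally, for fixed $\mu<\beta$ we have $f^r(a(T))\to\alpha>H$, so $\mu(Y_r)>\mu$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}(a)]
Large connected cubic graphs contain long induced paths, so $\LL\subseteq[2,3]$. If $X$ is a cubic graph, then $G(X)$ contains an induced even cycle, and hence $\mu(G(X))=2$. The rest follows from Theorem~\ref{main}.
\end{proof}

\subsection{Infinitely many gaps}

To find gaps we must allow frames with arbitrarily many leaves. We choose $\mu$ so that well-separated leaves satisfy the condition of Lemma~\ref{criterion} independently of one another, while every other arrangement violates it by a fixed amount.

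\begin{proof}[Proof of Theorem~\ref{limits}(b)]
We may assume $\beta+\varepsilon<2.045$. By Lemma~\ref{sign}, the number $f^r(\kappa+2)$ exceeds $H$ at $\mu=\beta$, and for large $r$ it is less than $H$ at $\mu=\beta+\varepsilon$. Fix $r\ge1$ and $\omega\in(\beta,\beta+\varepsilon)$ such that
\begin{equation}\label{omega}
f^r(\kappa+2)=H\qquad\text{at }\mu=\omega .
\end{equation}
All quantities are now evaluated at $\omega$.

We claim that there is a constant $c>0$ with the following property. For every sufficiently large frame $X$, either $\mu(G(X))\le\omega$, or some function $b\ne0$ on the leaves has
\begin{equation}\label{fail}
E(s)\ge(h+c)\|b\|^2\quad\text{for every extension }s .
\end{equation}
Energy increases with $\mu$ and $h$ is continuous. So \eqref{fail} forces $\mu(G(X))>\omega+\eta$, for some small $\eta>0$ independent of $X$. With Lemma~\ref{frame}, the claim therefore shows that $(\omega,\omega+\eta)$ is disjoint from $\LL$.

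By \eqref{alpha}, the inequality $\alpha>\varphi(\kappa+2)$ is equivalent to $\kappa(\kappa+2)(\kappa+4)>2$. This holds because $\kappa>0.219$. Hence
\[
k(\alpha)=\kappa+\psi(\kappa+\alpha)>f(\kappa+2),
\]
and we may fix $i$ such that $a^*=k(f^i(\kappa))$ exceeds $f(\kappa+2)$.

\medskip\noindent\textbf{Case 1:} Some leaf $\ell$ has depth $j<r$.

When $X$ is large, Lemma~\ref{thin} gives
\[
a(X-\ell)\ge f^j(a^*)>f^{j+1}(\kappa+2)\ge f^r(\kappa+2)=H .
\]
There are only $r$ possible values of $j$. So the indicator of $\ell$ satisfies \eqref{fail} with $c$ independent of $X$.

\medskip
In the remaining cases every leaf has depth at least $r$. The \emph{arm} of a leaf consists of the leaf and the $2r$ nodes on its first $r$ double edges. Exactly one edge leaves an arm, and we call its outer end the \emph{foot}. If two arms meet, or one contains the foot of the other, then their union is all of $X$. For large $X$, then, the arms are disjoint and the feet are inner nodes outside all the arms.

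\medskip\noindent\textbf{Case 2:} The feet are distinct and pairwise non-adjacent.

Given $b$, put $s=0$ outside the arms and feet. Each foot $u$, with its two edges leading away from the arm, contributes $(\kappa+2)s_u^2$ to the energy. We can now minimise on each arm and its foot separately. By \eqref{omega} the result is $\varphi(f^r(\kappa+2))\|b\|^2=h\|b\|^2$. Thus $\mu(G(X))\le\omega$.

\medskip\noindent\textbf{Case 3:} Two arms have equal or adjacent feet.

Let $b$ be $1$ and $-1$ on their leaves, and $0$ on all other leaves. We bound the energy from below by discarding terms. Keep the terms belonging to the two arms, their outgoing edges and their feet. If the feet are distinct, also keep the other edges at the feet and the terms $\kappa s_w^2$ at their ends, which are inner nodes.

The retained expression is symmetric in the two arms, so its minimum is attained by an antisymmetric function. The minimum is $2\varphi(f^r(t))$, where
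\[
t=\begin{cases}
\infty&\text{if the feet are equal},\\
\kappa+4&\text{if they are joined by a double edge},\\
\kappa+3&\text{if they are adjacent and have a common neighbour},\\
\kappa+2+\varphi(\kappa)&\text{otherwise}.
\end{cases}
\]
Each value exceeds $\kappa+2$, so \eqref{fail} follows from \eqref{omega}. This proves the claim.
\end{proof}

\subsection{Intervals of limit points}

Near $\beta$ we obtain intervals by adding two sets of conductances, much as Hall \cite{Hall} obtained intervals from sums of continued fractions.

\begin{proof}[Proof of Theorem~\ref{limits}(c)]
Let $\mathcal Y$ be the closure of the set of those values $\varphi(a(B))$, for leafless branches $B$, that are at least $0.36$. For $\mu\ge\beta$, the operation $*$ shows that $\mathcal Y$ is closed under
\[
\Phi(y,y')=\varphi(\kappa+y+y').
\]
The branches $T$, $F^r(T)$ with $r\to\infty$, $K(T)$ and $T*T$ give four elements of $\mathcal Y$ that depend continuously on $\mu$. At $\mu=\beta$ they are, to three decimal places,
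\[
c_1=0.367,\qquad c_2=0.412,\qquad c_3=0.456,\qquad c_4=0.488 .
\]
Let $J=[0.529,0.577]$. The interiors of $c_1+J,\dots,c_4+J$ and $J+J$ cover $[0.90,1.15]$, while $\varphi^{-1}(J)-\kappa\subset(0.90,1.15)$. After decreasing $\varepsilon$, both statements hold for all $\mu\in[\beta,\beta+\varepsilon]$.

For such $\mu$, every point of $J$ is $\Phi(y,y')$ for some $y,y'\in\mathcal Y\cup J$. Both partial derivatives of $\Phi$ lie in $(0,0.27)$ when $y,y'\ge0.36$. If $\delta$ is the greatest distance from a point of $J$ to $\mathcal Y$, it follows that $\delta\le0.54\,\delta$. Hence $J\subseteq\mathcal Y$. In particular, conductances of leafless branches are dense in $[1.13,1.36]$.

As in the choice of $\omega$ above, there are an integer $r$ and a point of $(\beta,\beta+\varepsilon)$ at which $f^r(1.2)=H$. For every $\mu$ in some open interval about this point, we have $H\in f^r([1.13,1.36])$. Fix such a $\mu$, and choose leafless branches $B_n$ with $a(B_n)\to H$.

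By its definition as a minimum, $a(B_n)/\kappa$ is non-increasing as a function of $\mu$, whereas $H/\kappa$ is strictly increasing. Applying \eqref{one} on either side of our fixed $\mu$ shows that $\mu(G(B_n^+))\to\mu$. Thus the values $\mu(G)$ are dense in the interval. Since there are finitely many graphs of each order, the interval lies in $\LL$.
\end{proof}

For the last part we adapt the greedy construction that Shearer \cite{She} used for spectral radii of trees.

\begin{proof}[Proof of Theorem~\ref{limits}(d)]
As $[2\sqrt2,3]\subseteq\LL$ by \cite{AW}, we fix $\mu\in[2.6,2\sqrt2)$. A \emph{piece} is a connected graph with a root of degree $2$, with all other degrees $3$, and with $A+\mu I$ positive definite. Its \emph{value} is the diagonal entry of $(A+\mu I)^{-1}$ at the root. If two pieces have values $g,g'$ with $g+g'<\mu$, then joining their roots to a new root gives a piece of value $1/(\mu-g-g')$.

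Let $P_0$ be obtained from $T$ by replacing its nodes with triangles. It is an induced subgraph of $Y_0$, and so it is a piece. Its value is
\[
g_0=\cfrac{1}{\mu-\cfrac{2}{\mu+1-\cfrac{1}{\mu-2/(\mu+2)}}}\,,
\]
which decreases with $\mu$ and lies in $(0.35,0.51)$. While $g_j<\mu-2$, join two copies of $P_j$ to obtain a piece $P_{j+1}$ of value $g_{j+1}=1/(\mu-2g_j)$. On $[0.35,\mu-2]$ the function $1/(\mu-2g)-g$ is positive, since $\mu^2<8$. It is also convex, and less than $1/4$ at both ends. So the values increase in steps smaller than $1/4$ and reach some $g_m\ge\mu-2$.

For $y\in[3/4,1]$, the number $\mu-g_j-1/y$ exceeds $3/4$ when $j=0$ and is at most $1$ when $j=m$. Starting from $y_0=1$, we can therefore choose indices $j_0,j_1,\dots$ so that
\[
y_{i+1}=\mu-g_{j_i}-1/y_i\in[3/4,1].
\]
Take a path $v_0,\dots,v_{n-1}$, join each $v_i$ to the root of a copy of $P_{j_i}$, and join $v_{n-1}$ to the root of one further copy of $P_0$. Since $g_0<y_n$, backward induction shows that the part rooted at $v_i$ is a piece of value less than $y_i$. Let $G_n$ be the cubic graph formed from two copies of the whole piece by joining their roots. The value of that piece is less than $1$, so $\mu(G_n)<\mu$.

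Now put $x_0=1$ and $x_{i+1}=-y_{i+1}x_i$ along one path, and the opposite values along the other. Use zero on the two further copies of $P_0$, and the values minimising the quadratic form on each $P_{j_i}$. Then
\[
\tfrac12x^{\mathsf T}(A+\mu I)x
=-x_0^2+\sum_{i=0}^{n-1}(\mu-g_{j_i})x_i^2+2\sum_{i=0}^{n-2}x_ix_{i+1}
=y_nx_{n-1}^2 .
\]
The numbers $|x_i|$ are positive and non-increasing, so $\|x\|^2\ge2nx_{n-1}^2$. Hence $\mu-1/n\le\mu(G_n)<\mu$, and $\mu\in\LL$.
\end{proof}

\section{Open problems and future work}

A full description of $\LL$ between $\beta$ and $2.6$ remains open. By Theorem~\ref{limits}, it must involve infinitely many components. A first target is the least number $\tau$ with $[\tau,3]\subseteq\LL$. Our results give $\beta<\tau\le2.6$, and we do not expect the upper bound to be sharp. It would also be interesting to know whether $\LL\setminus\{2\}$ is the closure of its interior.

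The local arguments of Sections~\ref{claws} and~\ref{diamonds} are specific to degree $3$. For a fixed degree $d\ge4$, we do not know the first limit point of $\mu$ above $2$, or whether the set of limit points has infinitely many components.

\end{document}
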